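\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\PP}{{\cal P}}
\newcommand{\BB}{{\cal B}}
\newcommand{\WW}{{\cal W}}
\newcommand{\DD}{{\cal D}}
\newcommand{\Ind}{{\mathbb I}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title{Backward parabolic Ito equations: the second fundamental inequality in $L_r$ and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for backward stochastic parabolic Ito equations under the standard coercivity condition. The second fundamental inequality and the corresponding existence theorem are proved in $L_r$ for all $1<r\le2$. The leading coefficients are random, measurable in time, and of vanishing mean oscillation in space. The result covers $C^{1,1}$ domains and convex polyhedra, and all bounded convex domains if the second order coefficient is continuous at the boundary. The range of $r$ is exact. For every $r>2$, even the estimate for the first unknown alone fails for an equation with constant coefficients on an interval.
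\\ {\it Key words and phrases:} backward SPDEs, regularity, VMO coefficients, convex domains, obstacle problem
\end{abstract}

\section{Introduction}
This paper concerns backward stochastic partial differential equations (SPDEs) of parabolic type in $D\times[0,T]$, where $D\subseteq\R^n$, with zero values on $\p D$. A solution consists of a function $p$ with a given terminal value and a diffusion term $\chi$ that makes $p$ adapted. The drift contains both $\nabla^2p$ and $\nabla\chi$. These terms have the same order, so neither can be treated as a perturbation.

For the deterministic equation $p'_t+\Delta p+\xi=0$ with zero terminal and boundary values, the second fundamental inequality bounds $\nabla^2p$ by $\xi$ in $L_2$ (Ladyzhenskaya (1985)). In smooth domains, it extends to $L_r$ for all $1<r<\infty$. The stochastic analog is
\begin{equation}\label{model}
\E\int_0^T\!\!\int_D\bigl(|\nabla^2p|^r+|\nabla\chi|^r\bigr)dx\,dt\le c\,\E\int_0^T\!\!\int_D|\xi|^rdx\,dt .
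\end{equation}

Dokuchaev (2006) proved (\ref{model}) for $r=2$ in $C^2$ domains. He assumed Lipschitz coefficients, a strengthened coercivity condition, and a condition of approximability in time. Du and Tang (2012) proved it for $r=2$ in $C^2$ domains under the standard coercivity condition, with leading coefficients uniformly continuous in $x$. To our knowledge, this is the strongest available result of this type for domains with boundary. In the absence of a boundary, there is an $L_r$-theory in $\R^n$ (Du, Qiu and Tang (2012)) and a Schauder theory on the torus (Li, Tang and Ye (2026)). The deterministic theory also includes coefficients of vanishing mean oscillation (VMO) and convex domains; see, e.g., Krylov (2007), Fromm (1993), and Dong and Kim (2014).

We show that, in a bounded domain and for $1<r<\infty$, inequality (\ref{model}) holds if and only if $r\le 2$ (Theorems \ref{ThMain} and \ref{ThSharp}). The coefficients of both $\nabla^2p$ and $\nabla\chi$ may be discontinuous, and the domain may have edges and corners. Thus the result extends the theorem of Du and Tang for $r=2$ as well. For $r=1$, we obtain a weak type estimate when the coefficients do not depend on $x$ (Theorem \ref{ThWeak}). We also show that the VMO condition for the coefficient of $\nabla\chi$ cannot be omitted (Theorem \ref{ThBeta}).

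For $r=2$, we use the classical multiplier $\Delta p$. The terms not controlled by coercivity are Jacobians, and we estimate them by the theorem of Coifman, Lions, Meyer and Semmes (1993). For $r<2$, we split the free term by means of an obstacle problem. This splitting goes back to Br\'ezis and Strauss (1973). We take the idea of using it for weak type estimates from Ouyang, Spector and Stockdale (2026); see also Ouhabaz (2026) and, for second derivatives, Ba\~nuelos, Hormozi and Volberg (2026). These works rely on contractivity in $L_1$, which is not available for non-divergence operators with VMO coefficients. Lemma \ref{LemMass} replaces it by an inequality whose error can be absorbed.

Section \ref{SecAppl} contains an application to robustness of solutions.

\section{Definitions}
\subsection{Spaces and classes of functions}
Let $T>0$, and let $D$ be $\R^n$ or a bounded Lipschitz domain. Let $w=(w_1,\ldots,w_N)$ be a standard Wiener process on a complete probability space $(\Omega,\F,{\bf P})$. The completed filtration $\F_t$, $t\ge0$, is generated by $w$ and by a $\sigma$-algebra $\F_0$ independent of $w$. We write $\E_t=\E\{\cdot|\F_t\}$. Repeated indices $i,j,k,l$ are summed.

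For $1<r<\infty$, let $H^0_r=L_r(D)$, let $H^1_r$ be the closure of $C_0^\infty(D)$ in $W^1_r(D)$, and let $H^2_r=W^2_r(D)\cap H^1_r$. We put $(u,v)=\int_Duv\,dx$. For an interval $I=(t_0,t_1)$, let $X^m_r(I)$ be the space of progressively measurable elements of $L_r(I\times\Omega;H^m_r)$. We omit $I$ if $I=(0,T)$.

The norms in $L_r(D)$ and in $L_r(D\times I\times\Omega)$ are denoted by $\|\cdot\|_{r,D}$ and $\|\cdot\|_r$. The measure of a subset $A$ of $\R^m$ or of $D\times I\times\Omega$ is denoted by $|A|$. An integral with no indicated domain is taken over $D\times I\times\Omega$.

Let $\WW_r$ be the space of $v\in L_r(0,\infty;H^2_r)$ such that $v'\in L_r(0,\infty;H^0_r)$, with the sum of the two norms. Let $\BB_r=\{v(0):v\in\WW_r\}$, with the quotient norm. This is the usual trace space $(H^0_r,H^2_r)_{1-1/r,r}$. It is reflexive, and $\BB_2=H^1_2$ for the domains considered below. Put $Z_r=L_r(\Omega,\F_T;\BB_r)$. Let $Y^2_r$ consist of all $p\in X^2_r\cap C([0,T];Z_r)$ with finite norm
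\[
\|p\|_{Y^2_r}=\|p\|_{X^2_r}+\Bigl(\E\sup_{t\le T}\|p(t)\|_{\BB_r}^r\Bigr)^{1/r}.
\]

\begin{proposition}\label{PropRep}
Let $g\in X^0_r(I)$ and $\Psi\in L_r(\Omega,\F_{t_1};H^0_r)$. There is a unique progressively measurable pair $(p,\chi)$ such that, for a.e.\ $x$,
\begin{equation}\label{rep}
p(x,t)=\Psi(x)-\int_t^{t_1}g(x,s)\,ds-\int_t^{t_1}\chi_k(x,s)\,dw_k(s),\qquad t\in\bar I,
\end{equation}
and
\begin{equation}\label{repest}
\E\int_D\Bigl[\sup_t|p|^r+\Bigl(\int_I|\chi|^2dt\Bigr)^{r/2}\Bigr]dx\le c(r)\,\E\int_D\Bigl(|\Psi|+\int_I|g|\,dt\Bigr)^rdx .
\end{equation}
\end{proposition}

{\it Proof.} For each $x$, apply the martingale representation theorem and the Doob and Burkholder inequalities to $\Psi-\int_Ig\,dt$. Jointly measurable versions are obtained from (\ref{repest}) by approximating the data with functions that are simple in $x$. $\Box$

\medskip
If (\ref{rep}) and (\ref{repest}) hold, we write $\dot p=g$. Both $\dot p$ and $\chi$ are determined by $p$.

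\section{Review of existence theorems for backward SPDEs}
Consider the operators
\[
{\cal A}^*v=b_{ij}\p_{ij}v+f\cdot\nabla v+\lambda v,\qquad
B_k^*v=\beta_k\cdot\nabla v+\bar\beta_kv,\quad k=1,\ldots,N .
\]
Their coefficients are defined on $\R^n\times[0,T]\times\Omega$ and are measurable with respect to the product of the Borel and the progressive $\sigma$-algebras. The next two conditions are always assumed.

\begin{condition}[Coercivity]\label{CondCoer}
The matrix $b$ is symmetric, and there is $\delta\in(0,1]$ such that
\[
y^\top b\,y-\frac12\sum_{k=1}^N(y\cdot\beta_k)^2\ge\delta|y|^2\qquad\text{for all }y\in\R^n\text{ and all }(x,t,\omega).
\]
\end{condition}

\begin{condition}\label{CondBdd}
The operator norm of $b$ and the functions $|f|$, $|\lambda|$, $|\bar\beta_k|$ are bounded by a constant $K\ge1$.
\end{condition}

\subsubsection*{The boundary value problem and the definition of solution}
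We study the problem
\begin{equation}\label{BSPDE}
\begin{aligned}
&d_tp+({\cal A}^*p+B_k^*\chi_k+\xi)\,dt=\chi_k\,dw_k(t),\qquad t<T,\\
&p|_{t=T}=\Psi,\qquad p|_{x\in\p D}=0 .
\end{aligned}
\end{equation}

\begin{definition}\rm
A pair $(p,\chi)$ is an $L_r$-solution of (\ref{BSPDE}) if $p\in X^2_r$, $\chi_k\in X^1_r$, and (\ref{rep})--(\ref{repest}) hold on $(0,T)$ with $g=-({\cal A}^*p+B_k^*\chi_k+\xi)$.
\end{definition}

\subsubsection*{Known fundamental inequalities}
Du and Tang (2012), Theorem 3.1, proved the following. Let $\p D$ be of class $C^2$, and let $b$ and $\beta_k$ have a modulus of continuity in $x$ that does not depend on $(t,\omega)$. Then (\ref{BSPDE}) has a unique $L_2$-solution for all $\xi\in X^0_2$ and $\Psi\in Z_2$, and estimate (\ref{2FE}) below holds with $r=2$. The earlier theorem of Dokuchaev (2006) required, in particular, that
\[
\sum_{k}y_k^\top b\,y_k-\frac12\Bigl(\sum_ky_k\cdot\beta_k\Bigr)^2\ge\delta_1\sum_k|y_k|^2\qquad\text{for all }y_1,\ldots,y_N\in\R^n,
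\]
with some $\delta_1>0$. This is more restrictive than Condition \ref{CondCoer} when $n,N\ge2$. Our proofs use neither of these theorems.

\section{The main result: the second fundamental inequality in $L_r$}
Put $a=(b,\beta_1,\ldots,\beta_N)$. Let $a_B$ be the average of $a(\cdot,t,\omega)$ over a ball $B$. By a modulus we mean a non-random bounded non-decreasing function $\gamma\ge0$ with $\gamma(0+)=0$.

\begin{condition}[VMO]\label{CondVMO}
There is a modulus $\gamma$ such that $\int_B|a-a_B|\,dx\le\gamma(\rho)|B|$ for all $(t,\omega)$, all $\rho>0$, and all balls $B$ of radius $\rho$.
\end{condition}

\begin{condition}\label{CondD}
Either $D=\R^n$, or $D$ is bounded and the following holds for each $x_0\in\p D$. There are a neighborhood $U$ of $x_0$, a $C^{1,1}$-diffeomorphism $\Theta$ of $U$, and a bounded open convex set $G$ such that $\Theta(U\cap D)=\Theta(U)\cap G$. In addition, at least one of the following holds:
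\begin{itemize}
\item[(i)] $G$ is a polyhedron;
\item[(ii)] $|b(x,t,\omega)-b(x_0,t,\omega)|\le\gamma_{x_0}(|x-x_0|)$ for some modulus $\gamma_{x_0}$.
\end{itemize}
\end{condition}

For $C^{1,1}$ domains and convex polyhedra, (i) holds at all boundary points, so no continuity of the coefficients is required. Continuity of $\beta_k$ is never required. Let $\PP$ denote the collection of $n$, $N$, $D$ with its charts, $\delta$, $K$, and the moduli.

\begin{theorem}\label{ThMain}
Let Conditions \ref{CondVMO} and \ref{CondD} hold, and let $1<r\le2$. For any $\xi\in X^0_r$ and $\Psi\in Z_r$, problem (\ref{BSPDE}) has a unique $L_r$-solution. Moreover, $p\in Y^2_r$ and
\begin{equation}\label{2FE}
\|p\|_{Y^2_r}+\sum_{k=1}^N\|\chi_k\|_{X^1_r}\le c\,\bigl(\|\xi\|_{X^0_r}+\|\Psi\|_{Z_r}\bigr),\qquad c=c(\PP,r,T).
\end{equation}
\end{theorem}

Uniformly continuous coefficients given only on $\bar D$ can be extended to $\R^n$ by Whitney's averaging formula. This preserves Condition \ref{CondCoer}, which is convex in $a$. Hence the coefficients of both earlier theorems are included. We do not know whether the continuity assumption (ii) is needed for general convex domains.

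At $r=1$, the strong estimate is known to fail already for the heat equation. There is the following substitute.

\begin{theorem}\label{ThWeak}
Let $D$ be bounded and convex, let $a$ be independent of $x$, and let $f$, $\lambda$, $\bar\beta_k$, and $\Psi$ vanish. For $\xi\in X^0_2$ and $\ell>0$, the $L_2$-solution satisfies
\[
\bigl|\{|\nabla^2p|+|\nabla\chi|>\ell\}\bigr|\le c(\delta,K)\,\ell^{-1}\|\xi\|_1 .
\]
Here the norms of matrices are Euclidean. The constant does not depend on $n$, $N$, $D$, or $T$.
\end{theorem}

\subsubsection*{On the range of exponents and the VMO condition}
\begin{theorem}\label{ThSharp}
Let $\Psi=0$.
\begin{itemize}
\item[(a)] Let $D$ be bounded, and let Conditions \ref{CondVMO} and \ref{CondD} hold. For every $r>2$, there is $\xi\in X^0_r$ such that (\ref{BSPDE}) has no $L_r$-solution.
\item[(b)] Let $n=N=1$, $D=(0,1)$, $b=1/2$, $\beta_1=\sigma\in(0,1)$, and $f=\lambda=\bar\beta_1=0$. Put $\alpha=\pi/\arccos(-\sigma)\in(1,2)$. If $r>2/(2-\alpha)$, there is $\xi\in X^0_r$ such that the $L_2$-solution has $p''_{xx}\notin X^0_r$.
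\item[(c)] For the equation in (b) and $\alpha-1<s<1$, there is $\xi\in X^1_2$ such that $p''_{xx}\notin L_2((0,T)\times\Omega;W^s_2(D))$.
\end{itemize}
\end{theorem}

Note that $\alpha\to1$ as $\sigma\to1$. Therefore, coercivity guarantees neither integrability of $\nabla^2p$ with any fixed exponent $r>2$, nor square integrability of derivatives of any fixed order above two.

\begin{theorem}\label{ThBeta}
Let $1<r\le2$, let $n=N=3$, and let $D$ be the unit ball. Let $2b$ be the unit matrix, and let $f$, $\lambda$, $\bar\beta_k$ vanish. There are measurable $\beta_k$ satisfying Condition \ref{CondCoer} such that the ratio $\|\nabla^2p\|_r/\|\xi\|_r$ is unbounded over $L_r$-solutions with $\Psi=0$.
\end{theorem}

\section{Some applications}\label{SecAppl}
Dokuchaev (2006) deduced robustness of solutions under disturbances of the coefficients that are small in $L_\infty$. Theorem \ref{ThMain} allows disturbances that are small only in measure.

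\begin{theorem}\label{ThRobust}
Let $1<r\le2$. Consider problems (\ref{BSPDE}), indexed by $m=0,1,\ldots$, that satisfy the assumptions of Theorem \ref{ThMain} with the same $\PP$. Suppose that their coefficients converge in measure on $D\times(0,T)\times\Omega$ to those with index $0$. Suppose also that $\xi^{(m)}\to\xi^{(0)}$ in $X^0_r$ and $\Psi^{(m)}\to\Psi^{(0)}$ in $Z_r$. Then $p^{(m)}\to p^{(0)}$ in $Y^2_r$ and $\chi_k^{(m)}\to\chi_k^{(0)}$ in $X^1_r$.
\end{theorem}

The remaining sections contain the proofs.

\section{Auxiliary facts for backward equations}
Let $I_n$ be the unit matrix. For $t>T$, we put $b=I_n$ and set the other coefficients equal to zero. Coefficients are called admissible if they satisfy Conditions \ref{CondCoer}, \ref{CondBdd}, \ref{CondVMO}, and \ref{CondD} with the given $\PP$. They form a convex set. Unless stated otherwise, constants $c$ depend only on $\PP$ and on the exponents involved. The words ``for short $I$'' mean ``for $|I|\le h$'', where $h\in(0,1]$ depends only on the same quantities.

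\subsection{Reduction to an a priori estimate}
Let $S_r(I)$ be the set of $p\in X^2_r(I)$ of the form given in Proposition \ref{PropRep}, with $\Psi=0$ and $\chi_k\in X^1_r(I)$. By (\ref{repest}), this is a Banach space with the norm
\[
\|p\|_{S_r}=\|p\|_{X^2_r(I)}+\|\dot p\|_r+\sum_k\|\chi_k\|_{X^1_r(I)} .
\]
We introduce the notation
\begin{gather*}
\LL p=\dot p+b_{ij}\p_{ij}p+\beta_k\cdot\nabla\chi_k,\qquad
\widehat\LL p=\dot p+{\cal A}^*p+B_k^*\chi_k,\qquad \LL_0p=\dot p+\Delta p,\\
V_p=(\nabla p,\chi),\qquad F_p=|\nabla V_p|+|I|^{-1/2}|V_p| .
\end{gather*}
The equation in (\ref{BSPDE}) reads $\widehat\LL p=-\xi$.

Let $1<r\le2$, $|I|\le1$, and $p\in S_r(I)$. By (\ref{repest}) and H\"older's inequality, $\|p\|_r\le c|I|\,\|\dot p\|_r$ and $\|\chi\|_r\le c|I|^{1/2}\|\dot p\|_r$. By interpolation, $\|\nabla p\|_r\le c(|I|^{1/2}\|p\|_{X^2_r(I)}+|I|^{-1/2}\|p\|_r)$. Hence
\begin{equation}\label{low}
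\|p\|_r+\|V_p\|_r\le c|I|^{1/2}\|p\|_{S_r}.
\end{equation}
Since $|\dot p|\le|\LL p|+c|\nabla V_p|$, it follows that
\begin{equation}\label{equiv}
\|p\|_{S_r}+\|F_p\|_r\le c\bigl(\|\nabla V_p\|_r+\|\LL p\|_r\bigr)\qquad\text{for short }I.
\end{equation}

For bounded $D$, let $e_m$ be an orthonormal basis of Dirichlet eigenfunctions, $-\Delta e_m=\Lambda_me_m$. We need three standard properties.

First, $e_m\in H^2_2$. Indeed, in a bounded convex domain, weak Dirichlet solutions of elliptic equations with symmetric Lipschitz coefficients and free terms in $L_2$ belong to $W^2_2$ (Grisvard (1985), Theorem 3.2.1.2). This applies in each chart after a cutoff.

Second, the $e_m$ are bounded, and their span is dense in every $L_q(D)$, $q<\infty$. This holds because the Dirichlet heat semigroup maps $L_2$ to $L_\infty$ and is strongly continuous in $L_q$.

Third, $e_m\in H^1_q$ for all $q<\infty$. Indeed, Condition \ref{CondD} implies the uniform exterior ball condition. The usual barrier gives $|e_m|\le c_m\,{\rm dist}(\cdot,\p D)$, and then $\nabla e_m$ is bounded by interior estimates.

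\begin{lemma}\label{LemRed}
Let $1<r\le2$. Suppose that
\begin{equation}\label{apr}
\|p\|_{S_r}\le c\|\LL p\|_r
\end{equation}
for all short $I$, all admissible coefficients, and all $p\in S_2(I)$ (all $p\in S_r(I)$ if $D=\R^n$). Then $\widehat\LL:S_r(I)\to X^0_r(I)$ is an isomorphism for every bounded $I$. The norm of its inverse is bounded in terms of $\PP$, $r$, and an upper bound for $|I|$.
\end{lemma}

{\it Proof.} Let $\phi$ be one of the $e_m$, or a Schwartz function if $D=\R^n$. Let $J=(s_0,s_1)\subset I$, and let $Z$ be a bounded $\F_{s_0}$-measurable random variable. The process
\[
p(t)=-\E_tZ\int_t^{t_1}\Ind_J(s)\,e^{(s-t)\Delta}\phi\,ds
\]
belongs to $S_2(I)\cap S_r(I)$, and $\LL_0p=Z\Ind_J\phi$. If $\DD$ is the span of these processes, then $\LL_0\DD$ is dense in $X^0_r(I)$.

Let $D$ be bounded. If $p\in S_r(I)$ and $\LL_0p=0$, then $(\dot p,e_m)=\Lambda_m(p,e_m)$ by Green's formula. Hence $\E|(p(t),e_m)|\le\Lambda_m\int_t^{t_1}\E|(p(s),e_m)|ds$, so $p=0$. Now let $I$ be short, and let $p\in S_r(I)$ be arbitrary. Choose $p_m\in\DD$ with $\LL_0p_m\to\LL_0p$. By (\ref{apr}), $p_m$ converges in $S_r(I)$, and the limit is $p$ because $\LL_0$ is injective. Thus $\DD$ is dense, and (\ref{apr}) holds on all of $S_r(I)$.

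For either type of domain, (\ref{low}) allows us to replace $\LL$ by $\widehat\LL$ in (\ref{apr}), after decreasing $h$. Let $I$ be any bounded interval, and let $(t,t+h)\subset I$. Apply this estimate on $(t,t+h)$ to $\zeta p$, where $\zeta$ is a smooth function of time equal to $1$ on $[t,t+h/2]$ and to $0$ at $t+h$. This bounds the norms of $p$, $\dot p$, $\chi$ over $(t,t+h/2)$ by $c\|\widehat\LL p\|_r+c\|p\|_{X^0_r(t+h/2,t+h)}$. Induction backward from $t_1$ gives $\|p\|_{S_r}\le c\|\widehat\LL p\|_r$ on $I$.

In particular, the range of $\LL_0$ is closed. It is also dense, so $\LL_0$ is an isomorphism. The method of continuity for $\tau\widehat\LL+(1-\tau)\LL_0$, $\tau\in[0,1]$, completes the proof. $\Box$

\subsection{Two estimates for deterministic functions}
In this subsection, $D$ is bounded and $(t,\omega)$ is fixed. Let $a^\rho$ be the convolution of $a$ with a standard non-negative mollifier supported in the ball of radius $\rho$. Then
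\begin{equation}\label{moll}
|\nabla a^\rho|+|\p_\rho a^\rho|\le c\gamma(\rho)/\rho,\qquad \|a-a^\rho\|_{BMO(\R^n)}\le c\gamma(2\rho).
\end{equation}
The first bound holds because the differentiated kernels have zero mean. Together with Condition \ref{CondVMO}, it gives the second bound for balls of radius at most $\rho$. A larger ball is covered with bounded overlap by balls of radius $\rho$, and the average of $|a-a^\rho|$ over each of them is at most $c\gamma(2\rho)$.

Put $\{g,v\}_{li}=\p_lg\,\p_iv-\p_ig\,\p_lv$. We use two known results. By Coifman {\it et al} (1993) and the duality between the Hardy space and $BMO$,
\begin{equation}\label{CLMS}
\Bigl|\int_{\R^n}\varphi\,\{g,v\}_{li}\,dx\Bigr|\le c(n)\|\varphi\|_{BMO}\|\nabla g\|_{L_2}\|\nabla v\|_{L_2}
\end{equation}
for bounded $\varphi$ and $g,v\in W^1_2(\R^n)$. The Miranda--Talenti inequality states that $\|\nabla^2u\|_{L_2(G)}\le\|\Delta u\|_{L_2(G)}$ if $G$ is bounded and convex and $u\in W^2_2(G)$ has zero trace (see Grisvard (1985), Chapter 3, and Smears and S\"uli (2013)).

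For $u\in H^2_2$ and $\eta_1,\ldots,\eta_N\in H^1_2$, put $V=(\nabla u,\eta)$ and
\begin{align*}
J_b(u)&=b_{ij}\{\p_lu,\p_ju\}_{li}=\Delta u\;b_{ij}\p_{ij}u-b_{ij}\,\p_{il}u\,\p_{jl}u,\\
J_\beta(u,\eta)&=\beta_{ki}\{\p_lu,\eta_k\}_{li}=\Delta u\;\beta_k\cdot\nabla\eta_k-\beta_{ki}\,\p_{il}u\,\p_l\eta_k .
\end{align*}

\begin{lemma}\label{LemJac}
(a) Let $G$ be bounded and convex, let $b\ge0$ be a constant symmetric matrix, and let $u\in W^2_2(G)$ have zero trace. Then $\int_GJ_b(u)dx\ge0$.

(b) For each $\e>0$, there is $c_\e=c(\PP,\e)$ such that, for admissible coefficients,
\[
\int_D\bigl(J_b(u)+J_\beta(u,\eta)\bigr)dx\ge-\e\|\nabla V\|_{2,D}^2-c_\e\|V\|_{2,D}^2 .
\]
\end{lemma}

{\it Proof.} Part (a) is a form of the classical inequality of Ladyzhenskaya and Sobolevskii. To prove it, rotate the coordinates so that $b$ is diagonal. Then $J_b(u)$ is a combination of the principal $2\times2$ minors of $\nabla^2u$ with non-negative coefficients. Fix one minor. On almost every non-empty section of $G$ parallel to the corresponding coordinate plane, $u$ belongs to $W^2_2$ and has zero trace. In two variables, $2\det\nabla^2u=(\Delta u)^2-|\nabla^2u|^2$. So the integral of the minor over the section is non-negative by the Miranda--Talenti inequality.

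We prove (b). Let $\varphi$ be a component of $a$, let $g\in W^1_2(D)$, and let $v\in H^1_2$. Extend $g$ to $\R^n$ by a Sobolev extension operator, and extend $v$ by zero. Apply (\ref{CLMS}) to $\varphi-\varphi^\rho$, and note that the integrals of $\varphi^\rho\{g,v\}_{li}$ and of $-v\{g,\varphi^\rho\}_{li}$ are equal. By (\ref{moll}), for every $\rho>0$,
\begin{equation}\label{jac}
\Bigl|\int_D\varphi\{g,v\}_{li}dx\Bigr|\le c\|g\|_{W^1_2(D)}\bigl(\gamma(2\rho)\|\nabla v\|_{2,D}+\rho^{-1}\|v\|_{2,D}\bigr).
\end{equation}
For small $\rho$, this gives the required bound for $J_\beta$.

It remains to prove that
\begin{equation}\label{Jb}
\int_DJ_b(u)dx\ge-\e\|\nabla^2u\|_{2,D}^2-c_\e\|\nabla u\|_{2,D}^2 .
\end{equation}
Suppose that finitely many smooth functions satisfy $\sum_m\zeta_m^2=1$ on $\bar D$. Then $\sum_mJ_b(\zeta_mu)-J_b(u)$ and $\sum_m|\nabla^2(\zeta_mu)|^2-|\nabla^2u|^2$ contain no products of two second derivatives of $u$. By the Young and Poincar\'e inequalities and compactness, it suffices to prove (\ref{Jb}) for $u$ vanishing outside a small ball centered at $x_0\in\bar D$. The radius may depend on $x_0$ and $\e$.

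If $x_0\in D$, then $\p_ju\in H^1_2$, and (\ref{jac}) applies. Let $x_0\in\p D$. The function $\tilde u=u\circ\Theta^{-1}$, extended by zero, belongs to $W^2_2(G)$ and has zero trace. We have $\nabla u=P^\top y$, where $P$ is the Jacobian matrix of $\Theta$ and $y=(\nabla\tilde u)\circ\Theta$.

{\it Case (i).} Let the unit vectors $\nu_1,\ldots,\nu_M$ span the distinct lines normal to the faces of $G$. Choose smooth functions $\tau_m$ on the unit sphere with disjoint supports and with $\tau_m(\pm\nu_m)=1$. The functions $\psi_m(z)=(z\cdot\nu_m)\tau_m(z/|z|)$, $\psi_m(0)=0$, are Lipschitz, and $\sum_m\psi_m(z)\nu_m=z$ on each of these lines. The trace of $\nabla\tilde u$ on each face is normal to that face. Hence, if
\[
v=\sum_m\psi_m(y)P^\top\nu_m,\qquad v'=\nabla u-v,
\]
then the components of $v'$ belong to $H^1_2$. The norms of $v$ and $v'$ in $L_2$ and in $W^1_2$ are bounded by constant multiples of the corresponding norms of $\nabla u$. Write
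\[
\{\p_lu,\p_ju\}_{li}=\{\p_lu,v'_j\}_{li}-\{v_j,v'_l\}_{li}+\{v_l,v_j\}_{li}.
\]
The first two terms are covered by (\ref{jac}). At each point, at most one of the functions $\psi_m(y)$ is non-zero. The gradient of a Sobolev function vanishes a.e.\ on its zero set, so $\{\psi_m(y),\psi_{m'}(y)\}_{li}=0$ a.e.\ for all $m,m'$. Since $P$ is Lipschitz, the third term is bounded by $c|\nabla u|(|\nabla u|+|\nabla^2u|)$. This proves (\ref{Jb}).

{\it Case (ii).} Composing $\Theta$ with an affine map, we may assume that $P(x_0)=I_n$. Let $\rho$ be the radius of the ball. On this ball, $|\det P-1|\le c\rho$ and $|\nabla^2u-(\nabla^2\tilde u)\circ\Theta|\le c(\rho|\nabla^2u|+|\nabla u|)$. Hence $\int_DJ_b(u)dx$ differs from $\int_GJ_{b(x_0)}(\tilde u)dx$ by at most
\[
c\bigl(\rho+\gamma_{x_0}(\rho)\bigr)\|\nabla^2u\|_{2,D}^2+c\|\nabla u\|_{2,D}\|\nabla u\|_{W^1_2(D)} .
\]
The second of these integrals is non-negative by (a). This gives (\ref{Jb}) for small $\rho$. $\Box$

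\medskip
The next lemma is our substitute for contractivity in $L_1$. Its error term involves only the set where $u$ is positive.

\begin{lemma}\label{LemMass}
Let $0\le u\in H^2_2$ and $A=\{u>0\}$. Let $\eta_k\in H^1_2$ vanish a.e.\ outside $A$. For $1<s\le2$ and $0<R\le1$,
\[
\int_D(b_{ij}\p_{ij}u+\beta_k\cdot\nabla\eta_k)\,dx\le c\,|A|^{1-1/s}\bigl(\gamma(R)^{1-1/s}\|\nabla V\|_{s,D}+R^{-1}\|V\|_{s,D}\bigr).
\]
\end{lemma}

{\it Proof.} Both $V$ and $\nabla V$ vanish a.e.\ on $D\setminus A$. Put $\theta(z)=\min(z^+,1)$. Let $\hat a=(\hat b,\hat\beta_1,\ldots,\hat\beta_N)$ be Lipschitz, with $\hat b\ge0$. Since $\theta(mu)\in H^1_2$ and $\theta'\ge0$,
\[
\int_D\theta(mu)\,\hat b_{ij}\p_{ij}u\,dx\le-\int_D\theta(mu)\,\p_i\hat b_{ij}\,\p_ju\,dx .
\]
Let $m\to\infty$, and also integrate $\hat\beta_k\cdot\nabla\eta_k$ by parts. We obtain
\begin{equation}\label{hat}
\int_D(b_{ij}\p_{ij}u+\beta_k\cdot\nabla\eta_k)dx\le c\int_A\bigl(|a-\hat a|\,|\nabla V|+|\nabla\hat a|\,|V|\bigr)dx .
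\end{equation}

We now mollify $a$ at a scale adapted to $A$. Choose $c_0\in(0,1/2]$ such that $|B\cap D|\ge2c_0|B|$ for all balls $B$ of radius at most $1$ centered in $D$. Let ${\cal M}$ be the centered Hardy--Littlewood maximal operator. Put
\[
O=\{x\in D:{\cal M}\Ind_A(x)>c_0\},\qquad d(x)=\min\bigl(R,{\rm dist}(x,D\setminus O)\bigr),
\]
with $d=R$ if $O=D$. The set $O$ is open and contains almost all of $A$, and $|O|\le c|A|$.

For $0<\tau<R$, take $\hat a(x)=a^{\rho(x)}(x)$ with $\rho=\max(d/3,\tau)$. By (\ref{moll}), this function is Lipschitz, and $|\nabla\hat a|\le c\gamma(R)/d$ on $O$. As $\tau\to0$, it converges boundedly on $O$ to $\tilde a(x)=a^{d(x)/3}(x)$. Therefore, the left side of (\ref{hat}) is at most
\begin{equation}\label{two}
c\int_A|a-\tilde a|\,|\nabla V|\,dx+c\gamma(R)\int_A\frac{|V|}{d}\,dx .
\end{equation}

By Vitali's lemma, $O$ is covered by balls $B_m=B(x_m,d(x_m)/2)$, $x_m\in O$, such that the balls $\frac15B_m$ are disjoint. Since $B_m\cap D\subset O$, we have $\sum_m|B_m|\le c|O|$. For $x\in B_m$, we have $d(x_m)/2\le d(x)\le3d(x_m)/2$, so $B(x,d(x)/3)\subset2B_m$ and $|\tilde a(x)-a_{2B_m}|\le c\gamma(R)$. Consequently, $\int_O|a-\tilde a|dx\le c\gamma(R)|A|$. Since $a-\tilde a$ is bounded, H\"older's inequality bounds the first term in (\ref{two}) by $c(\gamma(R)|A|)^{1-1/s}\|\nabla V\|_{s,D}$.

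Let $\bar V\in W^1_s(\R^n)$ be a Sobolev extension of $V$. At every Lebesgue point $x$ of $\bar V$, the Poincar\'e inequality summed over the balls $B(x,2^{-m}\rho)$ gives
\[
\int_{B(x,\rho)}|\bar V(z)-\bar V(x)|\,dz\le c\rho^{n+1}{\cal M}|\nabla\bar V|(x),\qquad\rho>0.
\]
Let $x\in O$ and $d(x)<R$. There is $y\in D\setminus O$ with $|x-y|<2d(x)$. The set $(B(y,d(x))\cap D)\setminus A$ has measure at least $c_0|B(y,d(x))|$, and $\bar V=0$ a.e.\ on it. Taking $\rho=3d(x)$, we get $|V(x)|\le c\,d(x){\cal M}|\nabla\bar V|(x)$. Thus
\[
|V|/d\le c{\cal M}|\nabla\bar V|+R^{-1}|V|\qquad\text{a.e. on }O.
\]
By H\"older's inequality and the maximal theorem, the second term in (\ref{two}) is at most $c\gamma(R)|A|^{1-1/s}(\|\nabla V\|_{s,D}+R^{-1}\|V\|_{s,D})$. Since $\gamma$ is bounded, the lemma follows. $\Box$

\section{The proof of Theorem \ref{ThMain}}
In the three lemmas of this section, $D$ is bounded.

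\begin{lemma}\label{LemL2}
For short $I$ and $p\in S_2(I)$, we have $\|p\|_{S_2}+\|F_p\|_2\le c\|\LL p\|_2$.
\end{lemma}

{\it Proof.} Since $p(t_1)=0$, Ito's formula for $(p,e_m)^2$ gives
\[
\E\int_I\Bigl(2(p,e_m)(\dot p,e_m)+\sum_k(\chi_k,e_m)^2\Bigr)dt\le0 .
\]
Multiply by $\Lambda_m$ and sum over $m$. We get $\|\nabla\chi\|_2^2\le2\int\dot p\,\Delta p$, and hence
\begin{equation}\label{energy}
\int\bigl[2\Delta p\,(b_{ij}\p_{ij}p+\beta_k\cdot\nabla\chi_k)+|\nabla\chi|^2\bigr]\le2\|\Delta p\|_2\|\LL p\|_2 .
\end{equation}
By Condition \ref{CondCoer}, for $y\in\R^n$ and $z\in\R^N$,
\[
2y^\top by+2(\beta_k\cdot y)z_k+|z|^2\ge2\delta|y|^2+\sum_k(z_k+\beta_k\cdot y)^2\ge\delta_0(|y|^2+|z|^2).
\]
Here $\delta_0>0$ depends only on $\delta$ and $K$, because $\sum_k(\beta_k\cdot y)^2\le2K|y|^2$. Take $(y,z)=\p_lV_p$ and sum over $l$. This gives
\begin{equation}\label{point}
2\Delta p\,(b_{ij}\p_{ij}p+\beta_k\cdot\nabla\chi_k)+|\nabla\chi|^2\ge\delta_0|\nabla V_p|^2+2J_b(p)+2J_\beta(p,\chi).
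\end{equation}
By Lemma \ref{LemJac}(b) with $\e=\delta_0/4$, we obtain $\|\nabla V_p\|_2\le c(\|\LL p\|_2+\|V_p\|_2)$. It remains to use (\ref{low}) and (\ref{equiv}). $\Box$

\medskip
By Lemma \ref{LemRed}, $\LL:S_2(I)\to X^0_2(I)$ is an isomorphism for every bounded $I$. We use this to solve an obstacle problem by the standard penalization method; compare Br\'ezis and Strauss (1973) and, for backward SPDEs, Qiu and Wei (2014).

\begin{lemma}\label{LemObs}
Let $a$ be admissible and Lipschitz in $x$, uniformly in $(t,\omega)$. Let $I$ be bounded, $0\le\xi\in X^0_2(I)$, and $\ell>0$. There are $u\in S_2(I)$ and $\mu\in X^0_2(I)$ such that
\[
\LL u=\mu-\xi,\qquad u\ge0,\qquad 0\le\mu\le\ell,\qquad\mu=\ell\ \text{ on }A=\{u>0\}.
\]
Moreover, $F_u=0$ a.e.\ outside $A$.
\end{lemma}

{\it Proof.} In this proof, constants may also depend on $I$, $\ell$, and the Lipschitz constant. Let $v\in S_2(I)$ have the diffusion term $\eta$. Apply Ito's formula to $(v^+)^2$ for a.e.\ $x$, and integrate by parts in $x$. We obtain
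\begin{align*}
\E\|v^+(t)\|_{2,D}^2&+\E\int_t^{t_1}\!\!\int_{\{v>0\}}\bigl(2b_{ij}\p_iv\,\p_jv+2\eta_k\,\beta_k\cdot\nabla v+|\eta|^2\bigr)dx\,ds\\
&=-2\E\int_t^{t_1}\bigl(v^+,\ \LL v+\p_ib_{ij}\,\p_jv+\eta_k\,{\rm div}\beta_k\bigr)ds .
\end{align*}
The integrand on the left is at least $\delta_0(|\nabla v|^2+|\eta|^2)$. By Young's inequality,
\begin{equation}\label{comp}
\E\|v^+(t)\|_{2,D}^2\le\E\int_t^{t_1}\bigl(c\|v^+\|_{2,D}^2-2(v^+,\LL v)\bigr)ds .
\end{equation}

For $m=1,2,\ldots$ and $\theta(z)=\min(z^+,1)$, consider the equation
\[
\LL u_m=\mu_m-\xi,\qquad\mu_m=\ell\,\theta(mu_m).
\]
The linear estimate on $(t,t_1)$ gives $\E\|v(t)\|_{2,D}^2\le c\,\E\int_t^{t_1}\|\LL v\|_{2,D}^2ds$ for all $v\in S_2(I)$. Since $\theta$ is Lipschitz, the Picard iterations converge to a solution $u_m\in S_2(I)$.

For $v=-u_m$, we have $v^+\LL v=v^+\xi\ge0$. So $u_m\ge0$ by (\ref{comp}) and Gronwall's lemma. For $v=u_m-u_{m'}$, we have $v^+\LL v\ge-\ell/m$, because $\mu_m<\mu_{m'}$ implies $u_m<1/m$. Hence $\|(u_m-u_{m'})^+\|_2^2\le c/m$, and $u_m$ is a Cauchy sequence in $X^0_2(I)$.

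Along a subsequence, $u_m\to u$ a.e.\ and $\mu_m\to\mu$ weakly in $X^0_2(I)$. Then $u=\LL^{-1}(\mu-\xi)\ge0$ and $0\le\mu\le\ell$. On $\{u>0\}$, we have $\mu_m\to\ell$ a.e., so $\mu=\ell$ there.

For a.e.\ $x$, the process $u(x,\cdot)$ is a continuous semimartingale. By the occupation times formula, its diffusion term vanishes a.e.\ on $\{u=0\}$. Also, $\nabla u=0$ a.e.\ on this set. Thus $V_u=0$, and therefore $\nabla V_u=0$, a.e.\ outside $A$. $\Box$

\begin{lemma}\label{LemLr}
Let $1<r<2$. Then (\ref{apr}) holds for all short $I$, all admissible coefficients, and all $p\in S_2(I)$.
\end{lemma}

{\it Proof.} Assume first that $a$ is Lipschitz as in Lemma \ref{LemObs}. No constant below depends on its Lipschitz norm. Put $\xi=-\LL p$. Since $\LL$ is invertible, we can treat $\xi^+$ and $\xi^-$ separately, so we assume that $\xi\ge0$. Fix $s=(1+r)/2$.

For $\ell>0$, put $\xi'=\xi\Ind_{\{\xi>\ell\}}$ and $\xi''=\xi-\xi'$. Let $u$, $\mu$, $A$ be given by Lemma \ref{LemObs} for $\xi'$, and let $g=p-u$. Define
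\[
M=\frac{\|\mu\|_1}{\ell},\qquad
\Xi=\frac{\|\xi'\|_1}{\ell}+\frac{\|\xi''\|_2^2}{\ell^2},\qquad
\Pi=\int_{\{F_p>\ell\}}\Bigl(\frac{F_p}{\ell}\Bigr)^s .
\]
We have $\LL g=-\xi''-\mu$ and $\|\mu\|_2^2\le\ell^2M$. By Lemmas \ref{LemL2} and \ref{LemObs},
\begin{equation}\label{good}
|A|\le M,\qquad\ell^{-2}\|F_g\|_2^2\le c_1(M+\Xi),\qquad c_1=c_1(\PP).
\end{equation}

Note that $\int\dot u=-\E\int_Du(x,t_0)dx\le0$. For a.e.\ $(t,\omega)$, apply Lemma \ref{LemMass} to $u/\ell$ and its diffusion term, with $R=|I|^{1/4}$. By Young's inequality and integration in $(t,\omega)$,
\[
\ell^{-1}\int\LL u\le\kappa\int_A\bigl(1+(F_u/\ell)^s\bigr),\qquad
\kappa=c\bigl(\gamma(|I|^{1/4})^{1-1/s}+|I|^{1/4}\bigr).
\]
Here $\kappa\to0$ as $|I|\to0$. Since $F_u\le F_p+F_g$ and $s\le2$,
\[
1+(F_u/\ell)^s\le5+2(F_p/\ell)^s\Ind_{\{F_p>\ell\}}+2(F_g/\ell)^2 .
\]
The identity $\mu=\xi'+\LL u$ and (\ref{good}) now give
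\[
M\le\Xi+\kappa\bigl(5M+2\Pi+2c_1(M+\Xi)\bigr).
\]
If $I$ is so short that $\kappa(5+2c_1)\le1/2$, then $M\le3\Xi+4\kappa\Pi$. Outside $A$, we have $F_p=F_g$ a.e. Therefore, by (\ref{good}),
\[
|\{F_p>\ell\}|\le|A|+\ell^{-2}\|F_g\|_2^2\le4(1+c_1)(\Xi+\kappa\Pi).
\]
Multiply by $r\ell^{r-1}$ and integrate over $\ell>0$. This yields
\[
\|F_p\|_r^r\le4(1+c_1)\Bigl[\Bigl(\frac r{r-1}+\frac r{2-r}\Bigr)\|\xi\|_r^r+\frac{\kappa r}{r-s}\|F_p\|_r^r\Bigr].
\]
The norm $\|F_p\|_r$ is finite, because $p\in S_2(I)$ and $D$ is bounded. For short $I$, the last term is absorbed by the left side. Now (\ref{apr}) follows from (\ref{equiv}).

For general admissible $a$, consider the Lipschitz coefficients $a^\rho$. By convexity, they satisfy Conditions \ref{CondCoer}, \ref{CondBdd}, and \ref{CondVMO} with the same parameters. At a point $x_0$ where Condition \ref{CondD}(ii) is used, and for $z=|x-x_0|$,
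\[
|b^\rho(x)-b^\rho(x_0)|\le\min\bigl(2\gamma_{x_0}(z+\rho),\,cz/\rho\bigr)\le2\gamma_{x_0}(z+\sqrt z)+c\sqrt z .
\]
So all $a^\rho$ are admissible for one set of parameters determined by $\PP$. Hence (\ref{apr}) holds for them uniformly in $\rho$. Since $a^\rho\to a$ boundedly and a.e., we can pass to the limit for each fixed $p$. $\Box$

\medskip
{\it Zero terminal value.} For bounded $D$, Lemmas \ref{LemL2} and \ref{LemLr} verify the hypothesis of Lemma \ref{LemRed} for all $1<r\le2$.

Let $D=\R^n$ and $p\in S_r(I)$. Take a partition of unity $\{\zeta_m\}$ formed by lattice translates of one smooth function with compact support in the unit ball. On the corresponding balls, we already know that $\|\zeta_mp\|_{S_r}\le c\|\LL(\zeta_mp)\|_r$, uniformly in $m$. Summing the $r$th powers, we get $\|p\|_{S_r}\le c(\|\LL p\|_r+\|p\|_r+\|V_p\|_r)$. By (\ref{low}), this implies (\ref{apr}) for short $I$.

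Thus $\widehat\LL:S_r(I)\to X^0_r(I)$ is an isomorphism in all cases. In particular, $L_r$-solutions are unique.

\medskip
{\it General terminal value.} The trace map $\WW_r\to\BB_r$ is a quotient map, and so is the induced map between the spaces of $r$-integrable $\F_T$-measurable random elements. After a cutoff in time, we find $v\in L_r(\Omega,\F_T;\WW_r)$ with $v(0)=\Psi$, with $v(s)=0$ for $s\ge1$, and with norm at most $c\|\Psi\|_{Z_r}$.

Extend $\xi$ to $(T,T+1)$ by $\xi(T+s)=-v'(s)-\Delta v(s)$. Let $p\in S_r(0,T+1)$ solve $\widehat\LL p=-\xi$. By uniqueness on $(T,T+1)$, we have $p(T+s)=v(s)$. Hence the restriction of $p$ to $[0,T]$ solves (\ref{BSPDE}), and
\[
\|p\|_{S_r(0,T+1)}\le c(\PP,r,T)\bigl(\|\xi\|_{X^0_r}+\|\Psi\|_{Z_r}\bigr).
\]

{\it The norm in $Y^2_r$.} Extend $p$ and $\dot p$ by zero beyond $T+1$. Put $v_t(s)=\E_tp(t+s)$. By (\ref{rep}), $v_t'(s)=\E_t\dot p(t+s)$ and $v_t(0)=p(t)$. Translations and the operators $\E_t$ are strongly continuous in $t$ on the Bochner $L_r$-spaces. So $t\mapsto v_t$ is continuous in $L_r(\Omega;\WW_r)$, and $p\in C([0,T];Z_r)$. Moreover,
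\[
\|p(t)\|_{\BB_r}\le\E_t\Gamma,\qquad\Gamma=\|p\|_{L_r(0,T+1;H^2_r)}+\|\dot p\|_{L_r(0,T+1;H^0_r)} .
\]
The paths of $p$ are continuous in $H^0_r$ by (\ref{rep})--(\ref{repest}). Closed balls of $\BB_r$ are closed in $H^0_r$ by reflexivity. Hence $\sup_t\|p(t)\|_{\BB_r}$ can be taken over rational $t$. Doob's inequality gives $\E\sup_t\|p(t)\|_{\BB_r}^r\le c\E\Gamma^r$. This completes the proof of Theorem \ref{ThMain}. $\Box$

\section{The proof of Theorems \ref{ThWeak}--\ref{ThBeta} and \ref{ThRobust}}
{\it Proof of Theorem \ref{ThWeak}.} Let $p\in S_2(0,T)$, and put $b'=b-\frac\delta2I_n$. Since $\beta_k$ does not depend on $x$ and $\chi_k\in X^1_2$, the integral of $J_\beta(p,\chi)$ is zero. The integral of $J_{b'}(p)$ is non-negative by Lemma \ref{LemJac}(a). Use (\ref{energy}) for $b$ and (\ref{point}) for $b'$; both are valid on any interval. We get
\[
\delta\|\Delta p\|_2^2+\delta_0'\|\nabla V_p\|_2^2\le2\|\Delta p\|_2\|\LL p\|_2,\qquad\delta_0'=\delta_0'(\delta,K)>0.
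\]
Hence $\|\nabla V_p\|_2^2\le c_2\|\LL p\|_2^2$, where $c_2=(\delta\delta_0')^{-1}$.

Now let $\LL p=-\xi$ with $\xi\ge0$. Take $u$, $\mu$, $A$ from Lemma \ref{LemObs}. By (\ref{hat}) with $\hat a=a$, we have $\int\LL u\le0$, so $\|\mu\|_1\le\|\xi\|_1$. Since $\LL(p-u)=-\mu$,
\[
|\{|\nabla V_p|>\ell\}|\le|A|+c_2\ell^{-2}\|\mu\|_2^2\le(1+c_2)\ell^{-1}\|\xi\|_1 .
\]
For general $\xi$, apply this to $\xi^+$ and $\xi^-$. $\Box$

\medskip
{\it Proof of Theorem \ref{ThSharp}.} The map $\xi\mapsto p$ is continuous from $X^0_2$ to $S_2(0,T)$. By the closed graph theorem, it suffices in each part to disprove the corresponding norm estimate.

(a) Suppose that $\|p\|_{S_r}\le c\|\xi\|_r$ for all $\xi\in X^0_r$. Take a non-zero $\phi\in C_0^\infty(D)$, and put
\[
p^0=(T-t)\phi,\qquad Z={\rm sign}\,w_1(\e),\qquad\xi=-Z\,\Ind_{\{t>\e\}}\widehat\LL p^0 .
\]
These free terms are bounded uniformly in $\e$. By uniqueness, $p=Zp^0$ on $[\e,T]$. Since $Z$ has zero mean and is independent of $\F_0$, we have $(T-\e)\phi=\E[Z(p(\e)-p(0))]$. Therefore,
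\[
(T-\e)\|\phi\|_{2,D}\le\e^{1/2}\|\dot p\|_{X^0_2(0,\e)}+\sum_k\|\chi_k\|_{X^0_2(0,\e)}\le c\,\e^{1/2-1/r}.
\]
This is false for small $\e$.

(b), (c) Put $\vartheta=\arccos(-\sigma)$ and
\[
\phi(x,y)={\rm Im}\,(x+ye^{{\rm i}\vartheta})^\alpha,\qquad x,y\ge0 .
\]
Since $\alpha\vartheta=\pi$, this function vanishes for $x=0$ and for $y=0$. Since $1+2\sigma e^{{\rm i}\vartheta}+e^{2{\rm i}\vartheta}=0$,
\begin{equation}\label{harm}
\tfrac12\phi''_{xx}+\sigma\phi''_{xy}+\tfrac12\phi''_{yy}=0 .
\end{equation}
Its derivatives of order $m\le2$ are bounded by $c(x+y)^{\alpha-m}$.

Let $y_t=\e+w_1(t)$, where $\e>0$ is small, and let $\tau$ be the first zero of $y_t$. Let $\zeta$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Put
\[
p=\Ind_{\{t<\tau\}}(T-t)\zeta(x)\phi(x,y_t),\qquad
\chi=\Ind_{\{t<\tau\}}(T-t)\zeta(x)\phi'_y(x,y_t).
\]
The process $p$ is continuous at $\tau$. By Ito's formula and (\ref{harm}), the equation in (\ref{BSPDE}) holds for each $x\in D$, with
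\[
\xi=\Ind_{\{t<\tau\}}\bigl[\zeta\phi-(T-t)\bigl(\zeta'\phi'_x+\tfrac12\zeta''\phi+\sigma\zeta'\phi'_y\bigr)\bigr].
\]
The functions $p$, $\chi$, $\xi$ vanish on $\p D$, and $|\xi|+|\xi'_x|\le c\,\Ind_{\{t<\tau\}}(1+y_t^2)$.

On $\{t<\tau\}$, the variable $y_t$ has the density $q_t(y)=g_t(y-\e)-g_t(y+\e)$, $y>0$, where $g_t$ is the density of $w_1(t)$. We have $q_t\le t^{-1/2}$, and $(x+y)^{2\alpha-4}$ is integrable near the origin because $\alpha>1$. So $p\in X^2_2$ and $\chi\in X^1_2$; that is, $(p,\chi)$ is the $L_2$-solution. Further, the bound $q_t(y)\le\int_{-\e}^\e|g_t'(y+z)|dz$ gives $\int_0^\infty(1+y^2)^mq_t(y)dy\le c_m\e t^{-1/2}$ for all $m>0$ and $t\le T$. Hence
\begin{equation}\label{small}
\|\xi\|_r^r+\|\xi\|_{X^1_2}^2\le c\e .
\end{equation}

With a positive probability that does not depend on $\e$, we have $\e/2\le y_t\le2\e$ for all $t\le\e^2$. The function $\phi''_{xx}$ is homogeneous of degree $\alpha-2$, and $\phi''_{xx}(\cdot,1)$ is not constant on $(0,1)$. Restrict the integrals to this event, to $t\le\e^2$, and to $0<x<y_t$. By scaling of the $L_r$-norm and of the Slobodetskii seminorm,
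\[
\|p''_{xx}\|_r^r\ge c'\e^{3+(\alpha-2)r},\qquad
\E\int_0^T\|p''_{xx}\|_{W^s_2(D)}^2dt\ge c'\e^{3+2(\alpha-2-s)},\qquad c'>0 .
\]
The first exponent is less than $1$ in case (b), and the second is less than $1$ in case (c). In view of (\ref{small}), the respective estimates fail as $\e\to0$. $\Box$

\medskip
{\it Proof of Theorem \ref{ThBeta}.} We adapt the classical radial example for elliptic equations with measurable coefficients (see Talenti (1965)). Put
\[
\sigma=\frac{3(r-1)}{r+3}\in(0,1),\qquad\rho=|x+w(t)|,\qquad\nu=\frac{x+w(t)}{\rho},
\]
with $\nu=0$ if $\rho=0$. Let $\beta_k$ be the columns of $\sigma(2\nu\nu^\top-I_3)$. The matrix in parentheses is orthogonal, so Condition \ref{CondCoer} holds with $\delta=(1-\sigma^2)/2$.

Define $\phi$ by $\phi'(\rho)=\rho(\rho^2+\e^2)^{-3/(2r)}$ and $\phi(1)=0$. Let $\zeta\in C_0^\infty(D)$ be equal to $1$ for $|x|\le1/2$, and put $p=(T-t)\zeta(x)\phi(\rho)$. By Ito's formula, $p\in S_2(0,T)$. Up to terms bounded by $c(|\phi|+|\phi'|)\le c(\rho^{1-3/r}+\rho)$, the function $\LL p$ equals
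\[
(T-t)\zeta\Bigl[(1+\sigma)\phi''+2(1-\sigma)\frac{\phi'}\rho\Bigr]
=(T-t)\zeta\,\frac{3(1+\sigma)}r\,\e^2(\rho^2+\e^2)^{-1-3/(2r)} .
\]
The norm of $\e^2(\rho^2+\e^2)^{-1-3/(2r)}$ in $L_r(\R^3)$ is finite and does not depend on $\e$. So $\xi=-\LL p$ is bounded in $X^0_r$ uniformly in $\e$. On the other hand, if $|w(t)|\le1/4$ and $\rho\le1/4$, then $|\nabla^2p|\ge(T-t)\phi'/\rho$. Hence $\|\nabla^2p\|_r^r\ge c'\log(1/\e)$ for small $\e$, with $c'>0$. $\Box$

\medskip
{\it Proof of Theorem \ref{ThRobust}.} The difference $p^{(m)}-p^{(0)}$ solves the problem with the $m$th coefficients, with the terminal value $\Psi^{(m)}-\Psi^{(0)}$, and with the free term
\[
\xi^{(m)}-\xi^{(0)}+\bigl(\widehat\LL^{(m)}-\widehat\LL^{(0)}\bigr)p^{(0)} .
\]
This free term tends to zero in $X^0_r$ by dominated convergence. It remains to apply (\ref{2FE}), whose constant does not depend on $m$. $\Box$

\section*{References}
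\begingroup\parindent=0pt\parskip=3pt
Ba\~nuelos, R., Hormozi, M., and Volberg, A. (2026). The Br\'ezis--Strauss decomposition and its applications. arXiv:2612.06870.

Br\'ezis, H., and Strauss, W.A. (1973). Semi-linear second-order elliptic equations in $L^1$. {\it J. Math. Soc. Japan} {\bf 25}, 565--590.

Coifman, R., Lions, P.-L., Meyer, Y., and Semmes, S. (1993). Compensated compactness and Hardy spaces. {\it J. Math. Pures Appl.} {\bf 72}, 247--286.

Dokuchaev, N. (2006). Backward parabolic Ito equations and second fundamental inequality. arXiv preprint, June 2006; revised July 2010.

Dong, H., and Kim, D. (2014). Parabolic equations in simple convex polytopes with time irregular coefficients. {\it SIAM J. Math. Anal.} {\bf 46}; arXiv:1303.4456.

Du, K., Qiu, J., and Tang, S. (2012). $L^p$ theory for super-parabolic backward stochastic partial differential equations in the whole space. {\it Appl. Math. Optim.} {\bf 65}, 175--219.

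Du, K., and Tang, S. (2012). Strong solution of backward stochastic partial differential equations in $C^2$ domains. {\it Probab. Theory Related Fields} {\bf 154}, 255--285.

Fromm, S.J. (1993). Potential space estimates for Green potentials in convex domains. {\it Proc. Amer. Math. Soc.} {\bf 119}, 225--233.

Grisvard, P. (1985). {\it Elliptic Problems in Nonsmooth Domains.} Boston: Pitman.

Krylov, N.V. (2007). Parabolic and elliptic equations with VMO coefficients. {\it Comm. Partial Differential Equations} {\bf 32}, 453--475.

Ladyzhenskaya, O.A. (1985). {\it The Boundary Value Problems of Mathematical Physics.} New York: Springer-Verlag.

Li, Y., Tang, S., and Ye, Y. (2026). Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients. arXiv:2611.22285.

Ouhabaz, E.M. (2026). Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators. arXiv:2610.19469.

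Ouyang, Y., Spector, D., and Stockdale, C.B. (2026). A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

Qiu, J., and Wei, W. (2014). On the quasi-linear reflected backward stochastic partial differential equations. {\it J. Funct. Anal.} {\bf 267}, 3598--3656.

Smears, I., and S\"uli, E. (2013). Discontinuous Galerkin finite element approximation of nondivergence form elliptic equations with Cord\`es coefficients. {\it SIAM J. Numer. Anal.} {\bf 51}, 2088--2106.

Talenti, G. (1965). Sopra una classe di equazioni ellittiche a coefficienti misurabili. {\it Ann. Mat. Pura Appl.} {\bf 69}, 285--304.
\par\endgroup
\end{document}
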